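\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\g}{g_{a\gamma\gamma}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ueV}{\mu\mathrm{eV}}
\newcommand{\tage}{t_{\rm age}}
\newcommand{\ttr}{t_{\rm tran}}
\newcommand{\tobs}{t_{\rm obs}}
\newcommand{\Tsys}{T_{\rm sys}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{A Mirror near the Galactic Center for Axion Echoes of Supernova Remnants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Radio light from a supernova remnant stimulates the decay of axion dark matter and returns as a narrow spectral line. Pointed searches have been designed for the echo that lies opposite to the remnant on the sky. We show that for every remnant inside the solar circle the echo from behind the remnant has the larger flux, for any light curve and any spherical halo whose density falls outward. The remnant W28 is an extreme case. Its earliest light is now being reflected 1.3 kpc from the Galactic center and returns with 26 times the antipodal flux. With the light curves and observing time used by Buen-Abad, Fan and Sun, SKA1-mid then reaches $\g\approx2\times10^{-11}\,\mathrm{GeV}^{-1}$ at axion masses of $10$--$20\,\ueV$. Between 10 and $120\,\ueV$ this improves on their observed target, W50, by a factor of 3.7 to 7.9 in the coupling, or 1.2 to 3.5 if W28 is given its flatter measured spectrum. We also derive a ceiling on the signal-to-noise ratio of any radio telescope of given area. Over the same masses, the new reach exceeds what an ideal 300 m aperture could obtain from the antipodal echo of W28. The uncertain early luminosity cancels in this last comparison.}

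\begin{document}
\maketitle

\section{Introduction}

Axionlike particles are light pseudoscalars that appear in solutions of the strong CP problem and in many other extensions of the standard model. Their coherent oscillations behave as cold dark matter~\cite{Preskill,Abbott,Dine}. Most searches for them rely on the interaction
\begin{equation}
\mathcal{L}\supset \g\, a\,\mathbf{E}\cdot\mathbf{B}\, .
\end{equation}
It allows a photon of frequency $\nu_a=m_a/4\pi$ to stimulate the decay of an axion of mass $m_a$. One decay photon joins the incident beam and the other travels almost exactly backward. The dark matter halo is therefore a faint mirror that works at a single frequency.

This \emph{echo} was proposed for an artificial beam in Ref.~\cite{Arza} and for Cygnus~A in Ref.~\cite{Ghosh}. Buen-Abad, Fan and Sun~\cite{BFS} and Sun et al.~\cite{Sun21} realized that the echo accumulates over the past of the source, which favors supernova remnants (SNRs). Ref.~\cite{BFS} found that 100 hours on the Square Kilometer Array (SKA1), pointed opposite to W50, reach $\g\approx2\times10^{-11}\,\mathrm{GeV}^{-1}$ near $m_a=1\,\ueV$. It noted that W28 would give a stronger signal, but that the antipode of W28 is too far north for SKA1. Ref.~\cite{Sun21} selected W50, W28 and Vela for the FAST telescope. A search opposite to Vela has since set $\g\lesssim2\times10^{-10}\,\mathrm{GeV}^{-1}$ in two windows near $10\,\ueV$~\cite{Yang}. These forecasts weaken quickly above $10\,\ueV$. That is where they are most needed, since pulsar emission already gives strong limits at lower masses~\cite{Noordhuis}.

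Light emitted away from us is reflected too, and returns from the direction of the source. This \emph{front} echo was introduced in Refs.~\cite{Sun23,Todarello}, which are the closest to our work. Ref.~\cite{Sun23} included it for SNRs in five-year all-sky forecasts for survey arrays, none of which observes above 1.5 GHz ($12\,\ueV$). Ref.~\cite{Todarello} applied it to pulsars and studied the effects of motion. It also noted an enhancement for a hypothetical source in the direction of the Galactic center. Both papers observed that the front image is more compact than the antipodal, or \emph{back}, image. Stimulated decay in the steady radiation of the Galactic center was studied in Refs.~\cite{Caputo,Dev}.

In this paper we use the front echo to improve the reach of pointed SNR searches. We give an exact criterion for which echo of a remnant is brighter. We point out that W28, whose front echo is visible from SKA1, has nearly the best age for its position, and we compute the reach. Finally, we bound what any analysis of a back echo can achieve, so that our comparison does not depend on how earlier searches were designed.

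We set $\hbar=c=k_B=1$. Sec.~\ref{sec:signal} derives and compares the two echoes. Sec.~\ref{sec:snr} describes the remnants, and Sec.~\ref{sec:detect} gives the signal-to-noise ratio and its ceiling. The reach is presented in Sec.~\ref{sec:results} and our conclusions in Sec.~\ref{sec:concl}. Appendix~\ref{app} examines the uncertainties. All numbers come from the formulas in the text; no simulation or sky map is used.

\section{Echo signal}
\label{sec:signal}

We first obtain the flux and image of both echoes for a moving source, recovering results of Refs.~\cite{Sun23,Todarello} in the form that we need. We then compare the two and locate the front image on the sky.

\subsection{Flux and image of the two echoes}

Our input is the known stimulated decay rate~\cite{Arza,Ghosh}. A beam with a smooth spectrum and local flux density $S_\nu^{\rm loc}$, crossing axions of density $\rho$, generates the echo power per unit volume
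\begin{equation}
\frac{\dd P}{\dd V}=\frac{\g^2}{16}\,\rho\, S^{\rm loc}_{\nu_a}\, .
\label{eq:emis}
\end{equation}
We work in the Galactic rest frame, to leading order in velocities and angles. The source lies at distance $D$ along $\hat{\mathbf z}$. It radiates isotropically, its flux density at the Earth was $S_\nu(t)$ at apparent age $t$, and its apparent age today is $\tage$.

Let $\epsilon=+1$ label the front echo and $\epsilon=-1$ the back echo. The front mirror lies a distance $y$ beyond the source, and the back mirror a distance $y$ behind the observer. The distances of the mirror from the source and from the observer are
\begin{equation}
(x_s,x_o)=(y,\;D+y)\quad\text{(front)},\qquad (x_s,x_o)=(D+y,\;y)\quad\text{(back)} .
\end{equation}
In both cases $x_o-x_s=\epsilon D$ and the delay is $x_s+x_o-D=2y$. The layer at $y$ thus reflects the light of age $t=\tage-2y$, and it receives $S^{\rm loc}_\nu=S_\nu(t)\,D^2/x_s^2$.

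Suppose that we look in the direction $\epsilon\hat{\mathbf z}+\boldsymbol\theta$, and that the source has transverse velocity $\mathbf u$. At emission it was displaced by $-2y\mathbf u$. The incident and reflected photons travel along
\begin{equation}
\hat{\mathbf k}=\epsilon\hat{\mathbf z}+\frac{x_o\boldsymbol\theta+2y\mathbf u}{x_s}\, ,\qquad \hat{\mathbf k}'=-\epsilon\hat{\mathbf z}-\boldsymbol\theta\, .
\end{equation}
For an axion of velocity $\mathbf v$, transverse momentum conservation reads $2\mathbf v_\perp=(\hat{\mathbf k}+\hat{\mathbf k}')_\perp$. Together with the Doppler shift, this fixes the position and frequency of the echo photon:
\begin{equation}
\boldsymbol\theta=\frac{2\epsilon}{D}\left(x_s\mathbf v_\perp-y\,\mathbf u\right),\qquad \nu=\nu_a(1-\epsilon v_z)\, .
\label{eq:map}
\end{equation}

Let $f(\mathbf v)$ be the normalized velocity distribution. At fixed $\hat{\mathbf k}$, the power in Eq.~\eqref{eq:emis} is spread over solid angles $\dd\Omega'=4\,\dd^2v_\perp$. On our sky, Eq.~\eqref{eq:map} gives $\dd^2\theta=(2x_s/D)^2\dd^2v_\perp$. The ratio of these two cancels the factor $D^2/x_s^2$ in $S_\nu^{\rm loc}$, so each layer contributes the intensity
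\begin{equation}
\dd I_\nu\,\dd^2\theta\,\dd\nu=\frac{\g^2}{16}\,\rho\,S_{\nu_a}(\tage-2y)\,\dd y\;f(\mathbf v)\,\dd^3v\, .
\label{eq:kernel}
\end{equation}
Integrating over the image and the line, either echo has the flux
\begin{equation}
F=\frac{\g^2\rho_\odot}{32}\,\Psi\, ,\qquad
\Psi\equiv\int_0^{\tage}\!\dd t\;S_{\nu_a}(t)\,\frac{\rho(y)}{\rho_\odot}\, ,\qquad y=\frac{\tage-t}{2}\, .
\label{eq:F}
\end{equation}
For the back echo this is the formula of Ref.~\cite{BFS}. With $\rho_\odot=0.4\,\mathrm{GeV\,cm^{-3}}$,
\begin{equation}
F=0.70\ \mathrm{Jy\,Hz}\;\left(\frac{\g}{10^{-11}\,\mathrm{GeV}^{-1}}\right)^{2}\frac{\Psi}{10^9\,\mathrm{Jy\,yr}}\, .
\end{equation}

Following Ref.~\cite{BFS}, we take $f$ to be Maxwellian with one-dimensional dispersion $\sigma=5\times10^{-4}$. Each layer then gives a Gaussian line $\phi(\nu)$ of unit area, and a Gaussian image of standard deviation $\theta_e$, with
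\begin{equation}
\Delta\nu\equiv\Big(\int\phi^2\,\dd\nu\Big)^{-1}=2\sqrt\pi\,\sigma\nu_a\, ,\qquad \theta_e=\frac{2\sigma x_s}{D}\, .
\label{eq:widths}
\end{equation}

\subsection{Which echo is brighter}

Let the source have Galactic coordinates $(l,b)$ and galactocentric radius $r_*$. Put $p=R_\odot\cos l\cos b$ and $h^2=R_\odot^2-p^2$. The two mirrors with the same delay have radii
\begin{equation}
r_{\rm f}^2=h^2+(D+y-p)^2\, ,\qquad r_{\rm b}^2=h^2+(y+p)^2\, .
\label{eq:radii}
\end{equation}
Their difference is $(2p-D)(D+2y)$. Since $R_\odot^2-r_*^2=D(2p-D)$, we have
\begin{equation}
r_{\rm b}^2-r_{\rm f}^2=\left(R_\odot^2-r_*^2\right)\left(1+\frac{2y}{D}\right).
\label{eq:circle}
\end{equation}
The sign does not depend on $y$. For $r_*<R_\odot$ and any decreasing $\rho(r)$, the front integrand in Eq.~\eqref{eq:F} therefore exceeds the back integrand at every age. \emph{A remnant inside the solar circle has a brighter front echo, whatever its light curve, its age and the axion velocity distribution.} The opposite holds outside. For the radial distribution of Ref.~\cite{Green15}, 72\% of Galactic remnants are inside.

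The front image of each layer is also narrower by the factor $y/(D+y)$. This matters at GHz frequencies, where a single dish resolves the echo. The gain is largest when the earliest light is reflected at the point of closest approach to the center, $D+y=p$. This happens at the age
\begin{equation}
t_*=2(p-D)\, .
\label{eq:tstar}
\end{equation}

\subsection{Motions of source, observer, and dark matter}
\label{sec:motion}

For the earliest light, $2y=\tage$, and Eq.~\eqref{eq:map} puts the front echo at
\begin{equation}
\boldsymbol\theta=(\mathbf v_\perp-\mathbf u)\,\tage/D\, .
\end{equation}
The image looks like a cloud of dark matter that left the explosion site at $t=0$ and has coasted since. In a non-rotating halo its center trails the remnant by $u\,\tage/D$. The observer's motion aberrates the remnant and its front echo equally, so it does not change this offset.

For a circular speed of 230 km/s, the offset is $15'$ toward lower longitude for W28 and $2'$ for W50. The first is $1.5\,\theta_e$. Pointing at the center of W28 would therefore lose two thirds of a resolved signal. We assume throughout that the telescope points at the center of the echo.

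\section{Supernova remnants}
\label{sec:snr}

\subsection{Time evolution}

To make the comparison direct, we adopt the light curve of Ref.~\cite{BFS}. It joins the free expansion fit of Ref.~\cite{Bietenholz} to an adiabatic decline at age $\ttr$:
\begin{equation}
S_\nu(t)=S_{\rm 1GHz}\left(\frac{\nu}{\rm GHz}\right)^{-\alpha}\left(\frac{\tage}{\ttr}\right)^{\gamma}\times
\begin{cases}
(t/\ttr)^{-3/2}\,e^{q(1-\ttr/t)}\, , & t\le\ttr\, ,\\
(t/\ttr)^{-\gamma}\, , & t>\ttr\, .
\end{cases}
\end{equation}
Here $S_{\rm 1GHz}$ is today's flux density, $\gamma=\frac45(2\alpha+1)$, and $q=3t_{\rm pk}/(2\ttr)$, with $t_{\rm pk}$ the time of peak luminosity. At 1 GHz, the fluence received up to an age $t\geq\ttr$ is
\begin{equation}
\Phi(t)=S_{\rm 1GHz}\,\ttr\left(\frac{\tage}{\ttr}\right)^{\gamma}\left[e^q\sqrt{\frac{\pi}{q}}\;\mathrm{erfc}\sqrt q+\frac{1-(\ttr/t)^{\gamma-1}}{\gamma-1}\right].
\label{eq:fluence}
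\end{equation}
The first term in brackets is 6.27 for W28 and Vela, and 5.51 for W50. In all our cases more than 92\% of the fluence arrives before $t_1\equiv10^3$ yr. The mirror is thus a thin layer near $y_0=\tage/2$.

As in Ref.~\cite{BFS}, the radius of the remnant is $0.04\,t$ before $\ttr$ and grows as $t^{2/5}$ afterward.

\subsection{W28 and the Galactic center}

We use the NFW profile of Ref.~\cite{BFS}, with scale radius 20 kpc, and $R_\odot=8.2$ kpc:
\begin{equation}
\frac{\rho(r)}{\rho_\odot}=\frac{R_\odot}{r}\left(\frac{20\,\mathrm{kpc}+R_\odot}{20\,\mathrm{kpc}+r}\right)^2 .
\end{equation}
Table~\ref{tab:snr} lists the remnants. The W50 parameters are those behind the main forecast of Ref.~\cite{BFS}. The first W28 column is benchmark B of that paper, which was modeled on W28 but placed at $l=64^\circ$; we return it to its real position. The measured spectrum of W28 is flatter than that benchmark~\cite{Dubner}, so we also carry $\alpha=0.4$. Vela takes its observed properties from Ref.~\cite{Yang}, with the same $\ttr$ and $t_{\rm pk}$ as W28.

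\begin{table}[t]
\centering
\begin{tabular}{|l|cc|c|c|}
\hline
 & \multicolumn{2}{c|}{W28} & W50 & Vela\\
\hline\hline
$(l,b)$ [deg] & \multicolumn{2}{c|}{$(6.4,-0.1)$} & $(39.7,-2.0)$ & $(263.55,-2.79)$\\
$D$ [kpc] & \multicolumn{2}{c|}{1.9} & 4.9 & 0.287\\
$\tage$ [kyr] & \multicolumn{2}{c|}{35} & 55 & 12\\
$S_{\rm 1GHz}$ [Jy] & \multicolumn{2}{c|}{310} & 85 & 610\\
$\ttr$, $t_{\rm pk}$ [yr] & \multicolumn{2}{c|}{100, 3.33} & 200, 8.21 & 100, 3.33\\
$\alpha$ & 0.65 & 0.4 & 0.7 & 0.74\\
\hline
$y_0$ [kpc] & \multicolumn{2}{c|}{5.37} & 8.43 & 1.84\\
$r_{\rm f}$, $r_{\rm b}$ [kpc] & \multicolumn{2}{c|}{1.27, 13.55} & 8.77, 15.64 & --, 8.20\\
$\rho_{\rm f}/\rho_\odot$, $\rho_{\rm b}/\rho_\odot$ & \multicolumn{2}{c|}{11.3, 0.428} & 0.899, 0.328 & --, 1.00\\
$\theta_e$ front, back [mrad] & \multicolumn{2}{c|}{2.82, 3.82} & 1.72, 2.72 & --, 7.41\\
\hline
$\Phi(t_1)$ & 10.83 & 1.10 & 5.21 & --\\
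$\Phi(\tage)$ & 11.08 & 1.19 & 5.41 & 5.92\\
$\Psi_{\rm f}$ & 105 & 10.7 & 4.40 & --\\
$\Psi_{\rm b}$ & 4.74 & 0.511 & 1.77 & 5.92\\
\hline
\end{tabular}
\caption{Remnant properties, mirror properties at $y=y_0$, and fluences at 1 GHz in units of $10^9$ Jy yr. $\Psi_{\rm f}$ is the lower bound of Eq.~\eqref{eq:Psif}, and $\Psi_{\rm b}=\Phi(\tage)\rho_{\rm b}/\rho_\odot$. At its original position $l=64^\circ$, benchmark B has $\rho_{\rm b}=0.563\rho_\odot$ and $\Psi_{\rm b}=6.24$.}
\label{tab:snr}
\end{table}

For W28, $p=8.15$ kpc and $h=0.91$ kpc, so Eq.~\eqref{eq:tstar} gives $t_*=41$ kyr. Its estimated age is 33--36 kyr~\cite{Velazquez,Rho}, and its front mirror is now inside the Galactic bulge. The earliest light returns with 26 times the flux of the back echo and 49 times its peak surface brightness. For W50 these ratios are 2.7 and 6.9.

A large gain remains even if W28 was never much brighter than today. On $0\le y\le y_0$ the ratio $\rho_{\rm f}/\rho_{\rm b}$ increases with $y$. If the light curve is non-increasing, then $S_\nu(\tage-2y)$ is non-decreasing in $y$. Chebyshev's integral inequality for the measure $\rho_{\rm b}\,\dd y$ gives
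\begin{equation}
\frac{F_{\rm f}}{F_{\rm b}}=\frac{\int S_\nu\,(\rho_{\rm f}/\rho_{\rm b})\,\rho_{\rm b}\,\dd y}{\int S_\nu\,\rho_{\rm b}\,\dd y}\;\geq\;\frac{\int\rho_{\rm f}\,\dd y}{\int\rho_{\rm b}\,\dd y}=\frac{4.08}{0.658}=6.2\, .
\label{eq:cheb}
\end{equation}
The two numbers are the mean densities along the sight lines in units of $\rho_\odot$. The bound is attained by a constant light curve.

\section{Detecting the axion echoes}
\label{sec:detect}

Consider a telescope with any number of outputs per polarization. In each frequency channel, its voltages $\mathbf e$ are complex Gaussian variables with noise covariance $C$, in temperature units. An unpolarized echo of brightness temperature $T_e=\lambda^2I_\nu/2$ adds
\begin{equation}
\delta C_{ij}=\int\dd^2\theta\;V_i(\boldsymbol\theta)\,V_j^*(\boldsymbol\theta)\,T_e(\boldsymbol\theta,\nu)\, ,
\end{equation}
where $\lambda^2|V_i|^2$ is the effective area of output $i$~\cite{TMS}. The two polarizations provide $2\tobs$ independent samples per unit bandwidth. Summing $\mathbf e^\dagger W\mathbf e$ over these samples, with a Hermitian weight $W(\nu)$, gives
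\begin{equation}
\mathrm{s/n}=\sqrt{2\tobs}\;\frac{\int\dd\nu\,\Tr(W\delta C)}{\left[\int\dd\nu\,\Tr(WCWC)\right]^{1/2}}\, .
\label{eq:snW}
\end{equation}
We use a simple weight for the front echo and allow the best possible one for the back echo.

\subsection{Single dish mode}

Take $W=\phi(\nu)\mathbf 1$, which uses only the total power of each of $N$ dishes. Let a dish have diameter $d$, efficiency $\eta$, and a Gaussian beam of standard deviation $\theta_A$. An image displaced by $\delta$ from the beam center gives
\begin{equation}
\delta C_{ii}=G\,w\,F\,\phi(\nu)\,e^{-\delta^2/[2(\theta_A^2+\theta_e^2)]}\, ,\qquad G=\frac{\eta\pi d^2}{8}\, ,\qquad w=\frac{\theta_A^2}{\theta_A^2+\theta_e^2}\, .
\label{eq:dish}
\end{equation}
For $\delta=0$, Eq.~\eqref{eq:snW} becomes
\begin{equation}
\mathrm{s/n}=\frac{G\,w\,F}{\Tsys}\sqrt{\frac{2N\tobs}{(1+\kappa)\Delta\nu}}\, .
\label{eq:snSD}
\end{equation}
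Here $\kappa=\sum_{i\ne j}|C_{ij}|^2/(N\Tsys^2)$ measures the noise shared between dishes.

We use the 133 dishes of SKA1-mid, with $d=15$ m, $\eta=0.8$ and $\theta_A=0.48\lambda/d$~\cite{Braun}. Then $G=0.0512$ K/Jy. If the rms correlated flux density on the baselines is $S_c$, then $\kappa=(N-1)(GS_c/\Tsys)^2$. The remnant itself is resolved out on nearly all baselines, and we assume $S_c\lesssim10$ Jy. This gives $\kappa\lesssim0.1$ toward W28, which changes the reach by less than 3\%, so we drop it.

Every layer contributes positively to Eq.~\eqref{eq:dish}. We can therefore bound the front signal from below by keeping only the ages $t\le t_1$. In that window $\rho_{\rm f}\ge\rho_{\rm min}$, where $\rho_{\rm min}=10.3\rho_\odot$ for W28 and $0.899\rho_\odot$ for W50.

The size and motion of the young remnant displace its emission by $\delta\le0.66$ mrad before $\ttr$ and $\delta\le1.75$ mrad before $t_1$, for W28. For W50 the bounds are 0.51 and 1.0 mrad. In all these cases $\delta^2<2\theta_e^2$, so Eq.~\eqref{eq:dish} decreases with $\theta_e$ and we may use the largest width, that at $y_0$. The exponential is then at least $0.95$ before $\ttr$ and at least $0.82$ afterward. Weighting the two intervals with Eq.~\eqref{eq:fluence} gives at least 0.94 for all three light curves. Hence Eq.~\eqref{eq:snSD} is a lower bound on s/n when evaluated with
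\begin{equation}
\Psi_{\rm f}=0.94\;\Phi(t_1)\,\rho_{\rm min}/\rho_\odot\, .
\label{eq:Psif}
\end{equation}

The front echo has a brighter background than the back echo. We write
\begin{equation}
\Tsys=T_{\rm rcv}+8.7\,\mathrm{K}+T_{\rm syn}\left(\frac{\nu}{0.408\,\mathrm{GHz}}\right)^{-2.55}+T_{\rm ff}\left(\frac{\nu}{1.4\,\mathrm{GHz}}\right)^{-2.1}+T_{\rm rem}\, .
\end{equation}
The terms are as follows.
\begin{itemize}
\item With $\nu$ in GHz, $T_{\rm rcv}/\mathrm{K}$ is $15+30(\nu-0.75)^2$ below 1 GHz, $7.5$ up to 4.6 GHz, and $4.4+0.69\nu$ above~\cite{Braun}. The constant 8.7 K covers spillover, the CMB and the atmosphere.
\item For the Galactic synchrotron and free-free emission we assume $(T_{\rm syn},T_{\rm ff})=(500,10)$ K toward W28 and $(150,1)$ K toward W50. For back echoes we take $(25,0)$ K. This is the all-sky median~\cite{Braun}, which favors those low-latitude fields.
\item $T_{\rm rem}$ is the present remnant, treated as a uniform disk of diameter $48'$ (W28) or $85'$ (W50). It is at most the smaller of $GS_\nu$ and the brightness temperature of the disk, and we use that value. For W28 we take whichever of the two spectra is brighter.
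\end{itemize}
The resulting temperatures are in Table~\ref{tab:reach}. For an electron temperature of 6000 K, the free-free optical depth through the whole Galaxy toward W28 is at most 0.01 at these frequencies. We neglect absorption.

\subsection{A ceiling for any observing mode}

By the Cauchy--Schwarz inequality, Eq.~\eqref{eq:snW} is largest for $W=C^{-1}\delta C\,C^{-1}$, where
\begin{equation}
(\mathrm{s/n})^2=2\tobs\int\dd\nu\;\Tr\left[(C^{-1}\delta C)^2\right].
\label{eq:fisher}
\end{equation}
This is the standard Fisher information for the amplitude of $\delta C$~\cite{Tegmark}. By the Cram\'er--Rao inequality it limits every unbiased estimator, quadratic or not. It covers single dishes, interferometers, multibeam feeds and their combinations.

Regard $V$ as a map from sky modes to outputs and $T_e$ as a multiplication operator, so that $\delta C=VT_eV^\dagger$. We need three properties of the telescope:
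\begin{enumerate}
\item It is passive, so $V^\dagger V\le1$.
\item From any direction it collects at most the power crossing its total area $A$, so $\sum_i|V_i|^2\le A/\lambda^2$.
\item No combination of outputs is quieter than a temperature $T_{\rm min}$, so $C\geq T_{\rm min}\mathbf 1$.
\end{enumerate}
Using the third, the first and the second in turn, we find
\begin{equation}
T_{\rm min}^2\,\Tr\left[(C^{-1}\delta C)^2\right]\le\Tr\left(VT_eV^\dagger VT_eV^\dagger\right)\le\Tr\left(VT_e^2V^\dagger\right)\le\frac{A}{\lambda^2}\int\dd^2\theta\;T_e^2\, .
\end{equation}
A Gaussian echo has $\int\dd\nu\,\dd^2\theta\,T_e^2=(\lambda^2F/2)^2/(4\pi\theta_e^2\Delta\nu)$. Therefore
\begin{equation}
\mathrm{s/n}\;\le\;\frac{F}{2T_{\rm min}}\,\frac{\lambda}{\theta_e}\sqrt{\frac{A}{4\pi}}\,\sqrt{\frac{2\tobs}{\Delta\nu}}\, .
\label{eq:ceiling}
\end{equation}
The bound is approached by a lossless filled aperture that resolves the image and covers it with feeds.

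For an extended, evolving source, the triangle inequality gives the same bound with $F/\theta_e$ replaced by $\int\dd F/\theta_e$. Convolution with the source cannot increase $\int T_e^2$. For the back echoes in Table~\ref{tab:snr}, this integral exceeds the value obtained from $\Psi_{\rm b}$ and $\theta_e(y_0)$ by less than 10\%, or 5\% in the coupling. We quote the latter value.

\section{Results}
\label{sec:results}

As in Ref.~\cite{BFS}, we take $\tobs=100$ hours and define the reach by $\mathrm{s/n}=1$. For any other threshold, all couplings scale as $\sqrt{\mathrm{s/n}}$. Let $\Psi_9$ be the 1 GHz entry of Table~\ref{tab:snr}, with frequencies in GHz, temperatures in K and angles in mrad. Eq.~\eqref{eq:snSD} gives the reach of SKA1-mid,
\begin{equation}
\g=1.95\times10^{-11}\,\mathrm{GeV}^{-1}\left[\frac{\Tsys\,\nu_a^{\alpha+1/2}}{w\,\Psi_9}\right]^{1/2}.
\label{eq:reach}
\end{equation}
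For the ceiling we take a 300 m aperture. This is the illuminated area of FAST, and more than twice the area of SKA1-mid. Eq.~\eqref{eq:ceiling} gives
\begin{equation}
\g\ge0.525\times10^{-11}\,\mathrm{GeV}^{-1}\left[\frac{\theta_e\,T_{\rm min}\,\nu_a^{\alpha+3/2}}{\Psi_9}\right]^{1/2},
\label{eq:reachceil}
\end{equation}
where we set $T_{\rm min}$ to the back-echo system temperature. Both are evaluated in Table~\ref{tab:reach}.

\begin{table}[t]
\centering
\begin{tabular}{|l|cccccc|}
\hline
$m_a$ [$\ueV$] & 5 & 10 & 20 & 40 & 80 & 120\\
\hline\hline
$\nu_a$ [GHz] & 0.604 & 1.209 & 2.418 & 4.836 & 9.672 & 14.51\\
$\theta_A$ [mrad] & 15.9 & 7.93 & 3.97 & 1.98 & 0.992 & 0.661\\
$\Tsys$, W28 front [K] & 288 & 75.8 & 32.6 & 19.6 & 20.4 & 23.3\\
$\Tsys$, W50 front [K] & 91.4 & 30.4 & 18.6 & 16.8 & 19.9 & 23.1\\
$\Tsys$, back [K] & 33.5 & 17.8 & 16.5 & 16.5 & 19.8 & 23.1\\
\hline
\multicolumn{7}{|l|}{\emph{Front echo, SKA1-mid, Eq.~\eqref{eq:reach}}}\\
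W28, $\alpha=0.65$ & \textbf{2.5} & \textbf{2.0} & \textbf{2.2} & \textbf{3.6} & \textbf{9.6} & \textbf{19}\\
W28, $\alpha=0.4$ & 8.2 & 6.0 & 6.2 & 9.3 & 23 & 42\\
W50 & 6.6 & 5.9 & 7.4 & 13 & 32 & 62\\
\hline
\multicolumn{7}{|l|}{\emph{Back echo, SKA1-mid, Eq.~\eqref{eq:reach}}}\\
W50 & 6.4 & 7.3 & 12 & 26 & 74 & 148\\
Benchmark B at $l=64^\circ$ & 3.5 & 4.1 & 7.3 & 17 & 51 & 102\\
\hline
\multicolumn{7}{|l|}{\emph{Back echo, ideal 300 m aperture, Eq.~\eqref{eq:reachceil}}}\\
W28, $\alpha=0.65$ & 1.6 & 2.4 & 4.9 & 10 & 24 & 40\\
W28, $\alpha=0.4$ & 5.1 & 7.2 & 13 & 26 & 55 & 88\\
W50 & 2.2 & 3.4 & 7.0 & 15 & 35 & 59\\
Vela & 1.9 & 3.1 & 6.4 & 14 & 33 & 56\\
\hline
\end{tabular}
\caption{Inputs, and the reach in $\g$ in units of $10^{-11}\,\mathrm{GeV}^{-1}$, for 100 hours and $\mathrm{s/n}=1$. The CAST limit is 5.8 in these units~\cite{CAST}. The SKA1 receivers for 1.76--4.6 GHz are in the design baseline but not in the initial deployment~\cite{Braun}.}
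\label{tab:reach}
\end{table}

\subsection{Reach of SKA1-mid}

The middle block of couplings recomputes the targets of Ref.~\cite{BFS} with our estimator and noise model. The single dish formula of that paper, with the same inputs, gives W50 couplings between 0.93 and 1.34 times ours. Our baseline is thus a fair one. Between 10 and $120\,\ueV$ we find the following.
\begin{itemize}
\item With the benchmark light curve, the front echo of W28 improves on the back echo of W50 by a factor that grows from 3.7 to 7.9. The coupling $2\times10^{-11}\,\mathrm{GeV}^{-1}$, reached near $1\,\ueV$ in Ref.~\cite{BFS}, is now reached at $10$--$20\,\ueV$.
\item It improves on the hypothetical benchmark B by a factor of 2.1 to 5.5. The two have the same light curve, so its normalization cancels. The largest mass at which the reach passes the CAST limit moves from about 16 to about $57\,\ueV$.
\item With $\alpha=0.4$ the extrapolated fluence is ten times smaller. The improvement over W50 is then 1.2 to 3.5, and the best reach is about equal to the CAST limit.
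\item Merely moving from the back to the front echo of W50 gains a factor of 1.2 to 2.4.
\end{itemize}
The gain grows with mass for two reasons. The Galactic background fades, and the narrower front image suffers less beam dilution.

We obtain no improvement in the SKA1-low band. At $1\,\ueV$ our sky toward W28 is about twenty times brighter than the antipodal sky, and absorption is no longer negligible.

\subsection{Comparison with all pointed antipodal searches}

The last block of Table~\ref{tab:reach} limits every pointed search for the back echoes of the three remnants chosen in Refs.~\cite{BFS,Sun21,Yang}. It holds for any array layout, any number of feeds and any estimator, given the same time, receivers no quieter than ours, and no more area than FAST.

At 10, 20, 40, 80 and $120\,\ueV$, the front echo of W28 on SKA1-mid passes the ceiling for its own back echo by factors of
\begin{equation}
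1.2,\qquad 2.2,\qquad 2.9,\qquad 2.5,\qquad 2.1
\end{equation}
in the coupling. These factors do not depend on the normalization of the light curve, and they change by less than 5\% between the two spectral indices. With $\alpha=0.65$ the front echo also passes the W50 and Vela ceilings at all five masses. With $\alpha=0.4$ it matches them at $20\,\ueV$ and passes them at higher masses. Comparisons between different remnants do depend on the light curve model.

The front echo also helps with existing hardware, since both echoes of W50 are visible from FAST. Its 19 beams have $\theta_A\approx0.4$ mrad at $10\,\ueV$. One is central, and the others form three rings of six at $\delta_i\approx1.66$, 2.88 and 3.32 mrad. Adding them in quadrature with Eq.~\eqref{eq:dish} gives
\begin{equation}
\mathrm{s/n}\propto\frac{\Psi\,w}{\Tsys}\Big[\sum_i e^{-\delta_i^2/(\theta_A^2+\theta_e^2)}\Big]^{1/2}.
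\end{equation}
The front-to-back ratios of $\Psi$, $w$, $1/\Tsys$ and the square root are 2.48, 2.42, 0.59 and 0.69. Their product is 2.4, a gain of about 1.6 in the coupling.

\section{Conclusions}
\label{sec:concl}

For remnants inside the solar circle, the axion echo from behind the source is brighter and more compact than the antipodal one. W28 is especially favorable because its earliest light is now crossing the bulge. Under the assumptions of Ref.~\cite{BFS}, observing this echo improves the SKA1 reach for a real remnant by a factor of about four to eight between 10 and $120\,\ueV$. In that range, no pointed search for the antipodal echo of the same remnant can match it with an aperture up to the size of FAST.

The absolute reach still rests on an extrapolated light curve, as in earlier forecasts. The flux inequalities that follow from Eqs.~\eqref{eq:circle} and~\eqref{eq:cheb} do not. We claim no gain at the lowest masses, and we do not compete with the five-year survey forecasts of Ref.~\cite{Sun23} below $12\,\ueV$.

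Several questions remain:
\begin{itemize}
\item A model of the early evolution of W28 would fix the largest uncertainty in the reach.
\item Ranking the full SNR catalog by $|\tage-t_*|$ and $h$ could reveal other mirrors in the bulge.
\item After a detection, the ratio of the two echoes would measure $\rho_{\rm f}/\rho_{\rm b}$, independently of $\g$ and of the early fluence. The front image would map the dark matter velocities in the bulge through Eq.~\eqref{eq:map}.
\end{itemize}

\appendix
\section{Uncertainties in the front echo of W28}
\label{app}

We vary one input at a time. By Eq.~\eqref{eq:reach}, the reach scales as $(\Tsys/w\Psi)^{1/2}$.

\begin{itemize}
\item \textbf{Light curve.} The adopted curves are optimistic. Benchmark B has a 1 GHz luminosity of $6\times10^{28}\,\mathrm{erg\,s^{-1}Hz^{-1}}$ at age 100 yr, about 2000 times that of Cassiopeia A today. As a test, extend the adiabatic law backward only until it reaches $3.5\times10^{25}\,\mathrm{erg\,s^{-1}Hz^{-1}}$, and hold it constant before then. For $\alpha=0.4$, W28 stays at 8100 Jy for 3600 yr, during which $\rho_{\rm f}\ge8.1\rho_\odot$. This period alone gives $\Psi_{\rm f}\geq2.4\times10^8$ Jy yr. The unresolved reach is then about seven times weaker than the $\alpha=0.4$ row of Table~\ref{tab:reach}, and well above the CAST limit. The same cap gives W50 a total fluence of $3\times10^7$ Jy yr, with $\rho_{\rm b}\le\rho_\odot$. The flux advantage over its back echo is therefore still at least a factor of eight.

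\item \textbf{Age and distance.} Eq.~\eqref{eq:radii} gives
\begin{center}
\begin{tabular}{|l|ccccccc|}
\hline
$\tage$ [kyr] & 20 & 30 & 35 & 40 & 50 & 70 & 100\\
\hline
$\rho_{\rm f}/\rho_\odot$ & 3.6 & 7.2 & 11.3 & 16.2 & 8.2 & 2.4 & 0.84\\
$\rho_{\rm f}/\rho_{\rm b}$ & 6.1 & 15 & 26 & 42 & 26 & 10 & 5.7\\
\hline
\end{tabular}
\end{center}
The gain needs no fine tuning of the age. The distance error of $0.3$ kpc~\cite{Velazquez} moves the front mirror as much as 2 kyr of age does. Taking $R_\odot=8.5$ kpc weakens the reach by 7\%.

\item \textbf{Halo density.} We use $4.5\,\mathrm{GeV\,cm^{-3}}$ at $r=1.27$ kpc. Dynamical models of the bulge give a mass of $1.85\times10^{10}M_\odot$ in a box of half-sides $2.2\times1.4\times1.2$ kpc, of which 17\% is dark~\cite{Portail}. This is a mean density of $4.0\,\mathrm{GeV\,cm^{-3}}$, so the gain does not require a central cusp. A large core would reduce it. A Burkert profile with core radius 9.3 kpc and the same local density has $\rho_{\rm f}=2.9\rho_\odot$ and $\rho_{\rm f}/\rho_{\rm b}=6.6$. That weakens the reach by a factor of two and removes most of the margin over the ideal aperture.

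\item \textbf{Velocities and pointing.} The reach scales as $\sigma^{1/4}$ for an unresolved image and as $\sigma^{5/4}$ for a resolved one. A dispersion 20\% larger at the mirror costs between 5\% and 26\%. A pointing error of $\theta_e/2\approx5'$ costs at most 7\%. Such an error could come from an uncertain explosion site, or from a mean halo velocity of 75 km/s.

\item \textbf{Sky brightness.} The values of $T_{\rm syn}$ and $T_{\rm ff}$ are assumptions. Doubling both weakens the reach by 26\% at $10\,\ueV$, by 12\% at $20\,\ueV$, and by at most about 4\% from $40\,\ueV$ upward. The margin over the ceiling would then vanish at $10\,\ueV$ and survive at the higher masses.

\item \textbf{Spectral contamination.} Our forecast, like earlier ones, includes thermal noise only. The echo is of order $10^{-7}$ of the system temperature, and we assume that the bandpass and Galactic lines can be modeled to this level. This is harder toward the inner Galaxy, where recombination lines reach about 1\% of the free-free continuum~\cite{Alves}. Those lines form known series and are much narrower than the echo, whose full width at half maximum is 350 km/s. We have not computed the cost of removing them.
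\end{itemize}

\end{document}
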